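\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Adapted slices and singular symplectic reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a Lie group $G$ acts properly on a symplectic manifold
with equivariant momentum map $F$, and that $\cO$ is a locally closed
coadjoint orbit. Bates and Lerman proved that $F^{-1}(\cO)/G$ is a
symplectic stratified space. We give a short proof. When the regular
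components of $F$ are used as coordinates, the symplectic pieces and
their Poisson brackets can be read off from a single chart. The
decomposition into symplectic manifolds requires no symplectic normal
form, no Darboux theorem and no regular reduction. The linear local
model then follows from the Darboux theorem at a fixed point of a
compact group.
\end{abstract}

\section*{Introduction}

By the theorem of Meyer \cite{Me} and of Marsden and Weinstein
\cite{MW}, the reduced spaces of a free and proper Hamiltonian action
are symplectic manifolds. For an action that is not free they are
singular, but they still split by orbit type into symplectic manifolds,
and the splitting is a stratification. After early work of Arms, Marsden
and Moncrief \cite{AMM}, this was proved by Sjamaar and Lerman \cite{SL}
for compact groups, and by Bates and Lerman \cite{BL} for proper actions
and locally closed coadjoint orbits. The purpose of this paper is to
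give a simpler proof of the last result, under the same hypotheses.

The proof in \cite{BL}, like the one in the monograph \cite{OR}, rests
on the normal form of Marle \cite{Ma} and of Guillemin and Sternberg
\cite{GS}. One builds a model symplectic form near an orbit, computes
its momentum map, and identifies the model with the given manifold by
the constant rank embedding theorem. There are also ways to obtain the
individual pieces without this normal form. One can apply regular
reduction to the action of $N(H)/H$ on the set of points with isotropy
group $H$ (compare \cite{SL,BL}), or use the Stefan--Sussmann theorem,
as Cushman and \'Sniatycki do \cite{CS}. These constructions do not by
themselves give the linear model transverse to a piece.

Closest to this paper is a further method, of Lyapunov--Schmidt type:
restrict the momentum map to a slice and solve the regular equations
first. It goes back to \cite{AMM}. In complex algebraic geometry, at
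values of the momentum map fixed by the group, it was used by
Crawley-Boevey \cite{CB}, and in Jung's symplectic slice theorem as
proved by Bulois, Lehn, Lehn and Terpereau \cite[\S6]{BLLT}, who follow
it with a formal Darboux theorem; see also \cite{BS,FL}. Diez and
Rudolph \cite{D,DR} developed it in the smooth, infinite-dimensional
setting. They use a slice for the stabilizer $G_\alpha$ of a momentum
value $\alpha$ and describe $F^{-1}(\alpha)/G_\alpha$. The symplectic
submanifold $W$ below is the counterpart of the submanifolds in these
works, and the idea of using it is theirs.

The theorem of Bates and Lerman, however, is about $F^{-1}(\cO)/G$ and
the Poisson algebra that it inherits from the $G$ invariant functions.
The simplification offered here is to take a slice for the whole group
$G$ on which the components of $F$ along $\cO$ are constant. In other
words, the slice is placed inside a local version of the cross-section
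of Guillemin and Sternberg \cite[\S26]{GS}. This cross-section need only
be invariant under a compact group, so it always exists. The slice and
$W$ are then coordinate subspaces of one chart. The topology of the
reduced space, its smooth functions and its bracket all follow from one
short proposition. We never form a quotient by $G_\alpha$ or $N(H)/H$,
so no comparison between different reduced spaces is needed. The only
tools for the main theorem are the inverse function theorem, averaging,
and the basic facts about Lie group actions recalled below.

The paper proceeds as follows.
\begin{enumerate}
\item We recall the Poisson algebra of the reduced space and check that
its Hamiltonian flows come from the original manifold.
\item We construct the adapted slice and the submanifold $W$. This is
Proposition~\ref{prop.key}, the heart of the paper.
\item The points of $W$ fixed by the isotropy group form a symplectic
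chart for a piece. This proves the main theorem of \cite{BL}.
\item Linearizing $W$ gives the local model, and with it the Whitney
stratification. Two arguments of a standard kind are written out in the
appendix.
\end{enumerate}

\section{Functions and flows on the reduced space}

Manifolds and Lie groups are Hausdorff and second countable. Different
components of a manifold may have different dimensions. Throughout, a
Lie group $G$ acts properly and symplectically on $(M,\omega)$ with
equivariant momentum map $F:M\to\fg^*$. We write $\xi\cdot y$ and
$\xi\cdot\alpha$ for the infinitesimal actions of $\xi\in\fg$ on $M$ and
on $\fg^*$. Thus for $w\in T_yM$,
\begin{equation}\label{eq.mom}
\langle dF_y(w),\xi\rangle=\omega(\xi\cdot y,w),
\qquad dF_y(\xi\cdot y)=\xi\cdot F(y).
\end{equation}
Our sign conventions are $\omega(X_f,\cdot)=df$ and $\{f,k\}=dk(X_f)$.

For a coadjoint orbit $\cO$ put, as in \cite{ACG,BL},
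$$
M_\cO=F^{-1}(\cO)/G,\qquad
C^\infty(M_\cO)=C^\infty(M)^G\big|_{F^{-1}(\cO)}.
$$
The orbit map $\pi:M\to M/G$ is open, so $M_\cO$ is a topological
subspace of $M/G$. If $f$ is invariant, then $X_f$ is invariant, and
(\ref{eq.mom}) gives Noether's theorem $dF(X_f)=0$. The flow of $X_f$
therefore preserves $F^{-1}(\cO)$, and $\{f,k\}$ vanishes on this set
whenever $k$ does. Hence the bracket descends to $C^\infty(M_\cO)$.

\begin{definition}
The \emph{pieces} of $M_\cO$ are the nonempty sets
$\pi(F^{-1}(\cO)\cap M_{(H)})$, where $M_{(H)}$ consists of the points
whose isotropy group is conjugate to $H$.

An \emph{integral curve} of $f\in C^\infty(M_\cO)$ is a continuous map
$\gamma$ from an interval to $M_\cO$ such that
$(k\circ\gamma)'=\{f,k\}\circ\gamma$ for all $k\in C^\infty(M_\cO)$. A
\emph{Hamiltonian flow} of $f$ is a flow whose trajectories are integral
curves of $f$.
\end{definition}

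\subsection*{Digression: standard facts about group actions}

None of the following facts involves symplectic geometry. General
references are \cite{Pa,DK}.

\medskip\noindent
1. Isotropy groups are compact, $M/G$ is Hausdorff, and $G\cdot C$ is
closed for every compact $C\subset M$.

\medskip\noindent
2. Let $H=G_x$, and let $S$ be any $H$ invariant submanifold through $x$
with $T_xM=T_xS\oplus\fg\cdot x$. When $S$ is replaced by a small enough
$H$ invariant neighborhood of $x$ in $S$, it becomes a \emph{slice}: the
map $G\times_HS\to M$, $[g,y]\mapsto g\cdot y$, is a diffeomorphism onto
an open set. (The appendix recalls the proof.) It follows that
$S/H\to M/G$ is an open embedding and that
$C^\infty(G\cdot S)^G\simeq C^\infty(S)^H$ by restriction. Also
$G_y\subset H$ and $T_yM=T_yS+\fg\cdot y$ for all $y\in S$.

\medskip\noindent
3. An $H$ invariant bump function on a small slice extends to a $G$
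invariant cutoff function, equal to $1$ near $G\cdot x$ and supported in
$G\cdot C$ with $C$ compact. So invariant functions separate orbits, and
an invariant function defined near an orbit agrees near that orbit with
a global one.

\medskip\noindent
4. A finite-dimensional representation of a compact Lie group has
finitely many conjugacy classes of isotropy groups.

\medskip\noindent
5. A locally closed orbit of a Lie group action, proper or not, is an
embedded submanifold.

\medskip
The next lemma is the uniqueness argument of \cite{SL,BL}, in local
form.

\begin{lemma}\label{lem.flow}
Every integral curve stays in one piece.
\end{lemma}

\begin{proof}
Let $\gamma$ be an integral curve of $f$. It suffices to show that the
piece containing $\gamma(t)$ is locally constant, say near $t=0$.
Represent $f$ by an invariant function on $M$ and multiply it by a
cutoff function around the orbit $\gamma(0)$. For small $t$ the curve
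$\gamma$ is still an integral curve. The field $X_f$ is now invariant
and supported in $G\cdot C$ with $C$ compact, so its flow $\phi_s$ is
complete. It induces a continuous flow $\bar\phi_s$ on $M_\cO$, which
preserves the pieces because $\phi_s$ is equivariant.

For $k\in C^\infty(M)^G$ put $E(s,t)=k(\bar\phi_{-s}(\gamma(t)))$. Since
$k\circ\phi_{-s}$ is invariant and
$\{f,k\circ\phi_{-s}\}=\{f,k\}\circ\phi_{-s}$, we have
$$
\partial_tE=\{f,k\}(\bar\phi_{-s}(\gamma(t)))=-\partial_sE .
$$
These derivatives are continuous, so $E(t,t)$ is constant. By fact 3,
$\gamma(t)=\bar\phi_t(\gamma(0))$ for small $t$.
\end{proof}

\section{Local geometry of the reduced space}

Here is the main theorem of Bates and Lerman \cite[Theorem~7]{BL}.

\begin{theorem}\label{thm.main}
Assume that the action of $G$ is proper and that the coadjoint orbit
$\cO$ is locally closed.
\begin{enumerate}
\item The pieces form a locally finite partition of $M_\cO$ into locally
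closed subspaces, each of which is a symplectic manifold.
\item Every Hamiltonian flow on $M_\cO$ maps each piece to itself.
\item For each piece $P$, restriction is a homomorphism of Poisson
algebras $C^\infty(M_\cO)\to C^\infty(P)$.
\end{enumerate}
\end{theorem}

Fix $x\in F^{-1}(\cO)$, and put $\alpha=F(x)$ and $H=G_x$. The compact
group $H$ fixes $\alpha$, so there are $H$ invariant splittings
$$
\fg_\alpha=\fh\oplus\fm,\qquad \fg=\fh\oplus\fm\oplus\fs .
$$
Let $F_\fh$, $F_\fm$, $F_\fs$ be the components of $F-\alpha$ in
$\fh^*$, $\fm^*$, $\fs^*$. They are $H$ equivariant and vanish at $x$.
The plan is to treat the three parts of the equation $F=\alpha$
differently. The equation $F_\fs=0$ is built into the slice. The
equation $F_\fm=0$ cuts a symplectic manifold out of the slice. On that
manifold $F_\fh$ is a momentum map for $H$.

We need two pieces of linear algebra. First, the form
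$\langle\xi\cdot\alpha,\eta\rangle=-\langle\alpha,[\xi,\eta]\rangle$ is
skew, so $\xi\cdot\alpha$ vanishes on $\fg_\alpha$ for every
$\xi\in\fg$. Consequently
\begin{equation}\label{eq.key}
(\xi\cdot\alpha)|_\fs=0\quad\Longrightarrow\quad\xi\cdot\alpha=0 .
\end{equation}
Second, by (\ref{eq.mom}) the kernel of $dF_x$ is
$K=(\fg\cdot x)^\omega$, and its image is the annihilator of $\fh$. So
$d(F_\fs,F_\fm)_x$ is onto, with kernel $K$. The null space of
$\omega|_K$ is $K\cap\fg\cdot x=\fg_\alpha\cdot x=\fm\cdot x$. Choose an
$H$ invariant complement,
$$
K=\fm\cdot x\oplus V .
$$
Then $V$ is a symplectic representation of $H$, isomorphic to the
\emph{symplectic slice} $K/(K\cap\fg\cdot x)$.

Now we choose coordinates. Take a smooth map $M\to K$ that vanishes at
$x$ and whose differential at $x$ is the identity on $K$. Averaging over
$H$ keeps both properties and gives an equivariant map
$(u,v):M\to\fm\cdot x\oplus V$. The equivariant map
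$$
(F_\fs,\,u,\,F_\fm,\,v):M\longrightarrow
\fs^*\times(\fm\cdot x)\times\fm^*\times V
$$
has invertible differential at $x$. It therefore identifies an $H$
invariant neighborhood of $x$ with a product of four balls about $0$,
taken with respect to invariant inner products. In this neighborhood
define
$$
S=\{F_\fs=0,\ u=0\},\qquad W=S\cap\{F_\fm=0\},\qquad
Z=W\cap\{F_\fh=0\}.
$$
Thus $Z=S\cap F^{-1}(\alpha)$, and $v$ identifies $W$ equivariantly with
a ball in $V$.

\begin{proposition}\label{prop.key}
If the balls are small enough, the following hold.
\begin{enumerate}
\item[\rm(a)] $S$ is a slice, and $W$ is a symplectic submanifold of $M$
with $T_xW=V$.
\item[\rm(b)] $S\cap F^{-1}(\cO)=Z$. Hence $\pi$ induces a homeomorphism
from $Z/H$ onto an open neighborhood $U$ of $\pi(x)$ in $M_\cO$.
\item[\rm(c)] Restriction $C^\infty(G\cdot S)^G\to C^\infty(W)^H$ is
onto.
\item[\rm(d)] For $f,k\in C^\infty(G\cdot S)^G$ we have
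$\{f,k\}=\{f|_W,k|_W\}_W$ at every point of $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that $\xi\cdot x$ is tangent to $S$. Then
$(\xi\cdot\alpha)|_\fs=dF_\fs(\xi\cdot x)=0$, so $\xi\in\fg_\alpha$ by
(\ref{eq.key}). Thus $\xi\cdot x\in\fm\cdot x$, and
$\xi\cdot x=du(\xi\cdot x)=0$. The codimension of $S$ is
$\dim\fs+\dim\fm=\dim\fg\cdot x$, so fact 2 applies. Also
$T_xW=K\cap\ker du_x=V$, so $\omega|_W$ is nondegenerate near $x$.

(b) By (\ref{eq.key}) the map $\cO\to\fs^*$,
$\beta\mapsto(\beta-\alpha)|_\fs$, is an immersion at $\alpha$. As $\cO$
is embedded (fact 5), $\alpha$ is the only zero of this map in some
neighborhood of $\alpha$ in $\fg^*$. Shrink the balls until $F(S)$ lies
in that neighborhood. Since $F_\fs$ vanishes on $S$, any $y\in S$ with
$F(y)\in\cO$ has $F(y)=\alpha$. The second assertion follows from
fact 2.

(c) Compose a given function with the coordinate projection $S\to W$,
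which is $H$ equivariant, and extend it to $G\cdot S$ by fact 2.

(d) Let $y\in Z$. Since $\fh\cdot y\subset T_yS$, fact 2 lets us write
$$
X_f(y)=w+\xi\cdot y,\qquad w\in T_yS,\quad\xi\in\fm\oplus\fs .
$$
Noether's theorem gives $dF(w)=-\xi\cdot\alpha$. The left side vanishes
on $\fs$ because $w$ is tangent to $S$, so both sides are zero by
(\ref{eq.key}). In particular $dF_\fm(w)=0$, that is, $w\in T_yW$. Next,
$\langle F,\xi\rangle$ is constant on $W$, so $\omega(\xi\cdot y,\cdot)$
vanishes on $T_yW$. Hence $\omega(w,\cdot)=df$ on $T_yW$, which says
that $w=X_{f|_W}(y)$. Finally $dk(\xi\cdot y)=0$ by invariance, and so
$$
\{f,k\}(y)=dk(w)=\{f|_W,k|_W\}_W(y),
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $P$ be the piece through $\pi(x)$. In the coordinate $v$ the fixed
set $W^H$ is a ball in $V^H$. By (\ref{eq.mom}), $dF_\fh$ vanishes at
every point fixed by $H$, so $W^H\subset Z$. For $y\in Z$ the group
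$G_y$ is a closed subgroup of $H$. If it is conjugate to $H$, it has the
same dimension and the same finite number of components as $H$, and so
it equals $H$. By (b), therefore,
\begin{equation}\label{eq.chart}
\pi:W^H\longrightarrow P\cap U
\end{equation}
is a homeomorphism, and $P\cap U$ is closed in $U$. By fact 4, applied
to $V$, only finitely many pieces meet $U$.

The manifold $W^H$ is symplectic. Indeed, let
$w\in T_yW^H=(T_yW)^H$ and $w'\in T_yW$. Then $\omega(w,w')$ does not
change when $w'$ is replaced by its average over $H$. So if $w$ is
$\omega$-orthogonal to $T_yW^H$, it is $\omega$-orthogonal to $T_yW$,
and $w=0$. The Hamiltonian vector field of an $H$ invariant function on
$W$ is invariant, hence tangent to $W^H$, and there it is the
Hamiltonian vector field of the restricted function. Together with (d)
this gives
\begin{equation}\label{eq.bracket}
\{f,k\}|_{W^H}=\{f|_{W^H},k|_{W^H}\}_{W^H},
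\qquad f,k\in C^\infty(M)^G .
\end{equation}

Every smooth function on $W^H$ extends to an $H$ invariant function on
$W$, by orthogonal projection $V\to V^H$. So by (c) and fact 3, a
function is smooth in the chart (\ref{eq.chart}) exactly when it is
locally the restriction of an element of $C^\infty(M_\cO)$. By
(\ref{eq.bracket}), the bracket of two such functions is the restriction
of their bracket on $M_\cO$. Neither description refers to the chart.
Hence, as $x$ varies, the transition maps between the charts
(\ref{eq.chart}) are smooth and preserve brackets, so they are
symplectomorphisms. This proves assertions 1 and 3. Assertion 2 follows
from Lemma~\ref{lem.flow}.
\end{proof}

\noindent{\sc Remark.}
The symplectic form on $P$ is the usual reduced form. The part of
$\pi^{-1}(P)$ in $G\cdot S$ is the submanifold
$G\cdot W^H\simeq G/H\times W^H$. Vectors $w,w'\in T_yW^H$ lie in
$\ker dF_y$, so (\ref{eq.mom}) gives
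$$
\omega(\xi\cdot y+w,\ \eta\cdot y+w')
=\langle\alpha,[\xi,\eta]\rangle+\omega(w,w').
$$
Thus the form on $P$ pulls back to $\omega-F^*\omega_\cO$ on
$\pi^{-1}(P)$, where $\omega_\cO$ is the Kirillov--Kostant--Souriau
form.

\medskip
The same proposition shows how the pieces fit together. Call a
homeomorphism between open subsets of two reduced spaces an
\emph{isomorphism} if it identifies the germs of smooth functions and
their brackets. The action of $H$ on $V$ has the momentum map $F_V$
given by $\langle F_V(z),\xi\rangle=\frac12\omega(\xi\cdot z,z)$. The
following is \cite[Theorem~15]{BL}.

\begin{theorem}\label{thm.local}
Under the hypotheses of Theorem~\ref{thm.main}, a neighborhood of
$\pi(x)$ in $M_\cO$ is isomorphic to a neighborhood of the class of $0$
in $F_V^{-1}(0)/H$. The point corresponding to the class of $z$ has as
its orbit type the conjugacy class in $G$ of the isotropy group $H_z$.
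\end{theorem}

\begin{proof}
We use the Darboux theorem at a fixed point \cite{We,GS}: if a compact
group acts symplectically on $W$ and fixes $x$, there is an equivariant
symplectomorphism $\psi$ from a ball about $0$ in $(T_xW,\omega_x)$ onto
a neighborhood of $x$, with $\psi(0)=x$. In our case $T_xW=V$. Both
$F_\fh\circ\psi$ and $F_V$ are momentum maps for $H$ on the ball, and
both vanish at $0$, so they are equal. By parts (b), (c) and (d) of
Proposition~\ref{prop.key} and fact 3, $\pi\circ\psi$ induces the
required isomorphism. Since $W$ lies in a slice, $G_{\psi(z)}=H_z$.
\end{proof}

Call the connected components of the pieces \emph{strata}. Call a
topological embedding of an open subset of $M_\cO$ in $\R^N$
\emph{admissible} if the germs of smooth functions on that subset are
exactly the restrictions of germs of smooth functions on $\R^N$.

\begin{corollary}\label{cor.whitney}
The strata form a locally finite family, and the closure of a stratum is
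a union of strata. Every point of $M_\cO$ has a neighborhood with an
admissible embedding. In any admissible embedding the strata are
submanifolds satisfying Whitney's condition {\rm(b)}.
\end{corollary}

After Theorem~\ref{thm.local} this is a question about linear actions of
compact groups, for which \cite{BL} refers to \cite{SL}. We include a
proof in the appendix.

\section*{Appendix}

The two arguments below use only standard techniques, and no novelty is
claimed for them. The first is the usual proof of the slice theorem. We
recall it because it matters here that the transversal $S$ may be
prescribed.

\begin{proof}[Proof of fact 2]
The map $G\times_HS\to M$ has invertible differential at $[e,x]$. By
equivariance it is a local diffeomorphism everywhere once $S$ is small.
Suppose that no shrinking of $S$ makes it injective. Then there are
$y_n,y_n'\to x$ in $S$ and $g_n\notin H$ with $g_n\cdot y_n=y_n'$. By
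properness we may assume that $g_n$ converges, and its limit lies in
$H$. The distinct points $[g_n,y_n]$ and $[e,y_n']$ have the same image
and both tend to $[e,x]$. This contradicts injectivity near $[e,x]$.
\end{proof}

The second argument uses the following classical results.
\begin{itemize}
\item The invariant polynomials of a real representation of a compact
Lie group form a finitely generated algebra. The map given by a finite
set of generators is proper and separates orbits, and every smooth
invariant function is a smooth function of the generators \cite{Sc}.
\item A set defined by a first order formula from semialgebraic data is
semialgebraic. A semialgebraic set $A$ has finitely many connected
components, all semialgebraic. If $0$ is in the closure of $A$, there is
a real analytic arc $\sigma$ with $\sigma(0)=0$ and $\sigma(t)\in A$ for
small $t>0$ (curve selection). See \cite{BCR}.
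\end{itemize}
Recall also Whitney's condition (b) for disjoint submanifolds $R$ and
$T$ at a point of $T$. It requires that, whenever $r_i\in R$ and
$t_i\in T$ tend to that point, the angle between $r_i-t_i$ and the
tangent space of $R$ at $r_i$ tends to zero.

\begin{proof}[Proof of Corollary~\ref{cor.whitney}]
\emph{An embedding centered at $\pi(x)$.}
Write $V=V^H\oplus V'$, where $V'$ is the symplectic complement of
$V^H$. Both $F_V(z)$ and $H_z$ depend only on the component of $z$ in
$V'$. Let $p:V'\to\R^n$ be given by generators of the invariant
polynomials, with $p(0)=0$. Then the components of
$\mathrm{id}\times p$ generate the invariant polynomials on $V$. Take
small invariant balls $B\subset V^H$ and $B'\subset V'$, and put
$C=B'\cap F_V^{-1}(0)$. By Theorem~\ref{thm.local} and \cite{Sc}, a
neighborhood of $\pi(x)$ has an admissible embedding with image
$$
B\times p(C)\subset V^H\times\R^n .
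$$

Each piece meets this neighborhood in a set $B\times A$, and $A=\{0\}$
for the piece through $\pi(x)$. The vectors of $V'$ whose isotropy group
contains an $H$ conjugate of a given subgroup $L$ have image
$p((V')^L)$. By fact 4, $A$ is a finite Boolean combination of such sets
and of $p(C)$, so it is semialgebraic. The neighborhood is thus a finite
union of sets $B\times\Sigma$, with $\Sigma$ a component of some $A$,
and each of these lies in one stratum. This gives local finiteness.

\emph{Closures.}
If $\pi(x)$ lies in the closure of a stratum $R$, the product form shows
that all of $B\times\{0\}$ does. Since $x$ is arbitrary, the closure of
$R$ meets every stratum in an open and closed subset of that stratum.
Hence it is a union of strata.

\emph{Condition {\rm(b)} at the center.}
Any admissible embedding is smooth on each piece. It is an immersion
there, because local coordinates on the piece are restrictions of
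ambient smooth functions. So the strata are submanifolds. In particular
each $B\times\Sigma$ is a submanifold, and so is its fiber $\Sigma$ over
$0\in B$.

Suppose $\Sigma\ne\{0\}$, so that $0\notin\Sigma$. The vector from a
point of $B\times\{0\}$ to $(z,\sigma)\in B\times\Sigma$ has length at
least $|\sigma|$. Its distance from the tangent space
$V^H\times T_\sigma\Sigma$ is
$\delta(\sigma)=\mathrm{dist}(\sigma,T_\sigma\Sigma)$. It suffices,
then, to show that $\delta(\sigma)=o(|\sigma|)$ as $\sigma\to0$ in
$\Sigma$. If this fails, then for some $\varepsilon>0$ the semialgebraic
set $\{\sigma\in\Sigma:\delta(\sigma)\ge\varepsilon|\sigma|\}$ has $0$
in its closure. Curve selection gives an analytic arc
$\sigma(t)=t^dc+O(t^{d+1})$ in this set, with $c\ne0$ and $d\ge1$. But
$\sigma'(t)$ is tangent to $\Sigma$, so
$$
\delta(\sigma(t))\le\bigl|\sigma(t)-\tfrac td\,\sigma'(t)\bigr|
=O(t^{d+1}),
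$$
a contradiction.

\emph{Change of embedding} (compare \cite{Pf}).
If $i$ and $j$ are two admissible embeddings near a point, then
$j=a\circ i$ and $i=b\circ j$ near that point, for smooth maps $a$ and
$b$ between the ambient spaces. The diffeomorphism
$$
(y,z)\longmapsto\bigl(y-b(z+a(y)),\ z+a(y)\bigr)
$$
of their product carries $(i,0)$ to $(0,j)$. Condition (b) is invariant
under diffeomorphisms, so its validity at a point does not depend on the
admissible embedding. We have verified it at each point in the embedding
centered there, and the proof is complete.
\end{proof}

\end{document}
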